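\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Surgery along compact sets and sharp bounds for Steklov eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hong proved that removing a thin tube around a submanifold of codimension at least two barely changes the Steklov spectrum of a compact manifold of dimension $n\ge3$. We show that an arbitrary compact set can be removed with arbitrarily small change of volume and spectrum if and only if its part away from the boundary has zero $(n-1)$-dimensional Hausdorff measure. The change in the eigenvalues is at most linear in the Hausdorff content, and this rate is optimal. We then find, for every $n\ge3$, the supremum of the first Steklov eigenvalue among domains in $\R^n$ with given boundary area, answering a question of Girouard and Polterovich. By surgery, this supremum is the same in every diffeomorphism class of domains. We also show that the supremum of the $j$-th normalized eigenvalue has exact order $j^{(n^2-2)/(n(n-1)^2)}$.
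\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with surgery and shape optimization for the Steklov problem in dimensions $n\ge3$. Write $\bar\sigma_j(\Omega)=\sigma_j(\Omega)|\partial\Omega|^{1/(n-1)}$ for the normalized eigenvalues. The ball maximizes $\bar\sigma_1$ among simply connected planar domains \cite{Wein} and among convex domains in $\R^n$ \cite{BFNT}. Fraser and Schoen \cite{FS} found that for $n\ge3$ it does not maximize $\bar\sigma_1$ among contractible domains. Their tool was the removal of a thin tube around a curve. Hong \cite[Theorem 1.1]{Hong} extended this surgery to all eigenvalues and to properly embedded submanifolds of codimension at least two.

We determine exactly which sets admit such a surgery. Let $M$ be a compact connected smooth Riemannian manifold of dimension $n\ge3$ with nonempty boundary. Call a compact set $K\subset M$ \emph{removable} if there are Lipschitz domains $\Omega_i$ with $\overline{\Omega}_i\subset M\setminus K$ such that $|\Omega_i|\to|M|$ and $\sigma_j(\Omega_i)\to\sigma_j(M)$ for every $j$. The Steklov condition is imposed on all of $\partial\Omega_i$. The Hausdorff content $\cH^{n-1}_\infty(K)$ is the infimum of $\sum r_i^{n-1}$ over covers of $K$ by balls of radii $r_i$. It vanishes exactly when the Hausdorff measure $\cH^{n-1}(K)$ does.

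\begin{theorem}\label{main}
Let $K\subset M$ be compact.

\textup{(a)} $K$ is removable if and only if $\cH^{n-1}(K\setminus\partial M)=0$. In that case one can also arrange that $|\partial\Omega_i|\to|\partial M|$, so that $\bar\sigma_j(\Omega_i)\to\bar\sigma_j(M)$ for all $j$.

\textup{(b)} For each $J$ there are $\eta_0,C>0$, depending only on $M$ and $J$, with the following property. If $\cH^{n-1}_\infty(K)<\eta<\eta_0$, then there is a Lipschitz domain $\Omega$ with $\overline\Omega\subset M\setminus K$ such that
\[
|M\setminus\Omega|\le C\eta^{\frac n{n-1}},\qquad
\big||\partial\Omega|-|\partial M|\big|+\max_{j\le J}|\sigma_j(\Omega)-\sigma_j(M)|\le C\eta .
\]
It contains all interior points at distance more than $C\eta^{1/(n-1)}$ from $K$.
\end{theorem}

Thus the threshold is codimension one, and no regularity is needed. Every compact set of Hausdorff dimension less than $n-1$ is removable. This includes sets of positive capacity, for which the cut-off functions used in \cite{FS,Hong} do not exist. Lemma \ref{converse} shows that the linear rate in (b) cannot be improved.

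For tubes our method gives the first term of the eigenvalue variation. Let $\Sigma\subset M$ be a compact properly embedded submanifold of codimension $d\ge2$ which meets $\partial M$ orthogonally. Let $\Omega_\delta$ be the set of interior points at distance more than $\delta$ from $\Sigma$. We measure this distance after extending $M$ and $\Sigma$ slightly across the boundary.

\begin{theorem}\label{tubes}
Let $\sigma=\sigma_j(M)=\dots=\sigma_{j+l-1}(M)$ have multiplicity $l$. Let $\mu_0\ge\dots\ge\mu_{l-1}$ be the eigenvalues of the form $\int_\Sigma\phi^2$ relative to $\int_{\partial M}\phi^2$ on its eigenspace. Then for $0\le i<l$,
\[
\sigma_{j+i}(\Omega_\delta)=\sigma-\sigma\,|\Sp^{d-1}|\,\mu_i\,\delta^{d-1}+O\big(\delta^{(d-1)\frac n{n-1}}\big).
\]
\end{theorem}

Asymptotics for a small hole and for a thin toroidal hole in Euclidean domains appear in \cite{Naz,CN}. Brisson \cite{Bri} studied tubes in closed manifolds, where the nonzero eigenvalues diverge.

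Surgery was introduced to study the problem of maximizing $\bar\sigma_j$ among domains in $\R^n$; see \cite[Open Problem 2]{GP} for $j=1$ and \cite[Question 3.1]{Hong}. In the plane the supremum is $8\pi j$ \cite{GKL}. For $n\ge7$, Vinokurov \cite{Vin} recently found the suprema of $\sigma_1$ and $\sigma_2$ in the different normalization $\sigma_j|\partial\Omega||\Omega|^{(2-n)/n}$. He notes that no sharp bound for $\bar\sigma_1$ is known when $n\ge3$.

We solve the problem for $j=1$, even when the volume is prescribed as well. Let $\B$ be the unit ball. By Brock's theorem \cite{Bro}, a Lipschitz domain with $|\Omega|=|\B|$ has $\sigma_1(\Omega)<1$ unless it is a ball. For $0<\sigma<1$ and $n\ge7$ put
\begin{equation}\label{En}
E_n(\sigma)=\frac{n-1}{n-2}\,|\Sp^{n-1}|\left(\frac{(n-1)(1-\sigma)}{n-1+\sigma}\right)^{\frac{n-2}n}.
\end{equation}
For $3\le n\le6$, $E_n(\sigma)$ is the energy of a rotationally symmetric harmonic map from a ball to $\Sp^n$, specified by an ordinary differential equation in Lemma \ref{profile}.

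\begin{theorem}\label{sharp}
Let $n\ge3$ and $0<\sigma<1$. Among bounded Lipschitz domains $\Omega\subset\R^n$,
\begin{equation}\label{diagram}
\sup\big\{|\partial\Omega| : |\Omega|=|\B|,\ \sigma_1(\Omega)\ge\sigma\big\}=|\Sp^{n-1}|+\frac{E_n(\sigma)}\sigma .
\end{equation}
Consequently
\begin{equation}\label{supremum}
\sup_\Omega\bar\sigma_1(\Omega)^{n-1}=\sup_{0<\sigma<1}\big(\sigma^{n-1}|\Sp^{n-1}|+\sigma^{n-2}E_n(\sigma)\big).
\end{equation}
Neither supremum over $\Omega$ is attained. Both are unchanged if $\Omega$ is required to be smooth and diffeomorphic to a given bounded smooth domain $D\subset\R^n$, for instance a ball.
\end{theorem}

For higher eigenvalues, Colbois, El Soufi and Girouard \cite{CEG} proved that $\bar\sigma_j\le C(n)j^{2/n}$. A union of $j$ equal balls gives the order $j^{1/(n-1)}$, and Hong \cite[Theorem 1.3]{Hong} showed that it is not optimal. The true exponent lies strictly between these two.

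\begin{theorem}\label{growth}
Let $n\ge3$ and $\gamma=\frac{n^2-2}{n(n-1)^2}$. There are $c,C>0$, depending only on $n$, such that
\[
c\,j^{\gamma}\le\sup_\Omega\bar\sigma_j(\Omega)\le C\,j^{\gamma}\qquad(j\ge1).
\]
The supremum may be taken over all bounded smooth domains in $\R^n$, or over those diffeomorphic to a given one.
\end{theorem}

For $j\ge2$ we do not find the exact supremum, nor do we decide whether it depends on the topology.

Section \ref{surgery} contains the proofs of Theorems \ref{main} and \ref{tubes}. Section \ref{shape} treats Euclidean domains and contains the proofs of Theorems \ref{sharp} and \ref{growth}.

\section{Continuity of Steklov eigenvalues under surgery along compact sets}\label{surgery}

Let $\Omega$ be an open subset of the interior of $M$ with Lipschitz boundary. We call it a domain if it is connected. Its Steklov eigenvalues are
\begin{equation}\label{minmax}
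\sigma_j(\Omega)=\min_{F}\max_{u\in F\setminus\{0\}}\frac{\int_\Omega|\nabla u|^2}{\int_{\partial\Omega}u^2},\qquad j=0,1,2,\dots,
\end{equation}
where $F$ runs over the $(j+1)$-dimensional subspaces of $H^1(\Omega)$. We write $\Gamma=\partial\Omega\setminus\partial M$ for the new part of the boundary. The letter $Y$ denotes a smooth vector field on $M$ equal to the outer unit normal on $\partial M$.

\begin{definition}
The set $\Omega$ is \emph{$\Lambda$-admissible} if $|\Omega|\ge|M|/2$ and
\begin{equation}\label{trace}
\int_{\partial\Omega}|f|\le\Lambda\int_\Omega(|\nabla f|+|f|)\qquad\text{for all }f\in W^{1,1}(\Omega).
\end{equation}
\end{definition}

Up to a change of $\Lambda$, it suffices to check \eqref{trace} with $\Gamma$ in place of $\partial\Omega$. This follows from the divergence theorem for $|f|Y$.

Bucur, Giacomini and Trebeschi \cite{BGT} showed that uniform trace inequalities of this kind give stability of the Steklov spectrum. Steps 1 and 2 below adapt their idea, and Step 3 makes it quantitative by a quasimode argument.

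\begin{lemma}\label{expansion}
Let $\sigma=\sigma_j(M)=\dots=\sigma_{j+l-1}(M)$ have multiplicity $l$ and eigenspace $\mathcal E$. Let $\Omega$ be $\Lambda$-admissible, and let $b_0\ge\dots\ge b_{l-1}$ be the eigenvalues of
\[
b(\phi)=\int_{\partial\Omega}\phi^2-\int_{\partial M}\phi^2
\]
relative to $\int_{\partial M}\phi^2$ on $\mathcal E$. If $|\Gamma|$ is small enough, then $b_i=O(|\Gamma|)$ and
\[
\sigma_{j+i}(\Omega)=\sigma(1-b_i)+O\big(|\Gamma|^{\frac n{n-1}}\big).
\]
All constants depend only on $M$, $\Lambda$ and $j$.
\end{lemma}

\begin{proof}
\textbf{Step 1: Uniform inequalities.} The relative isoperimetric inequality in $M$, and the divergence theorem for $Y$ on $M$ and on $\Omega$, give
\begin{equation}\label{small}
|M\setminus\Omega|\le C|\Gamma|^{\frac n{n-1}},\qquad|\partial M\setminus\partial\Omega|\le C|\Gamma|.
\end{equation}
In particular $b_i=O(|\Gamma|)$. The Sobolev inequality for the extension of $f$ by zero gives
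\begin{equation}\label{sobolev}
\|f\|_{L^{n/(n-1)}(\Omega)}\le C\Big(\int_\Omega|\nabla f|+\int_{\partial\Omega}|f|\Big).
\end{equation}
Equip $H^1(\Omega)$ with the Hilbert norm $\|u\|^2=\int_\Omega|\nabla u|^2+\int_{\partial\Omega}u^2$. Taking $f=u^2$ in \eqref{sobolev} shows that $\|u\|_{L^2(\Omega)}\le C\|u\|$.

Let $q=\frac{2(n-1)}{n-2}$ and $2^*=\frac{2n}{n-2}=2(q-1)$. For bounded $u$, take $f=|u|^q$ in \eqref{trace} and \eqref{sobolev}. This gives
\[
\|u\|_{L^{2^*}(\Omega)}^q+\int_{\partial\Omega}|u|^q\le C\|u\|_{L^{2^*}(\Omega)}^{q-1}\|u\|.
\]
By density, every $u\in H^1(\Omega)$ therefore satisfies
\begin{equation}\label{Lq}
\|u\|_{L^{2^*}(\Omega)}+\|u\|_{L^q(\partial\Omega)}\le C\|u\|.
\end{equation}

\textbf{Step 2: Convergence.} Let $\Omega_i$ be $\Lambda$-admissible with $|\Gamma_i|\to0$, and fix $m$. Restricting eigenfunctions of $M$ and using \eqref{small}, we get $\limsup\sigma_m(\Omega_i)\le\sigma_m(M)$.

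Suppose that $u_i\in H^1(\Omega_i)$ have bounded norms. Extend $u_i$ and $\nabla u_i$ by zero. In the interior of $M$, the distributional gradient of $u_i$ is $\nabla u_i$ plus a measure of mass $\int_{\Gamma_i}|u_i|\to0$. By compactness in $BV$ and \eqref{Lq}, a subsequence converges in $L^2(M)$ to some $u\in H^1(M)$, with $\nabla u_i\rightharpoonup\nabla u$ in $L^2$.

If $v_i\to v$ is a second such sequence, then $\int_{\Gamma_i}|u_iv_i|\le C|\Gamma_i|^{1-2/q}\to0$. Hence
\[
\int_{\partial\Omega_i}u_iv_i=\int_{\Omega_i}\dv(u_iv_iY)+o(1)\longrightarrow\int_M\dv(uvY)=\int_{\partial M}uv.
\]
So the first $m+1$ orthonormal eigenfunctions of $\Omega_i$ subconverge to an orthonormal system in $L^2(\partial M)$. Lower semicontinuity of the energy and \eqref{minmax} give $\liminf\sigma_m(\Omega_i)\ge\sigma_m(M)$. Thus $\sigma_m(\Omega)\to\sigma_m(M)$ as $|\Gamma|\to0$, uniformly over $\Lambda$-admissible sets.

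\textbf{Step 3: The expansion.} Define a compact self-adjoint operator $T$ on $H^1(\Omega)$ by $\langle Tu,v\rangle=\int_{\partial\Omega}uv$. Its nonzero eigenvalues are $(1+\sigma_m(\Omega))^{-1}$. Put $\tau=(1+\sigma)^{-1}$, and let $P$ be the spectral projection belonging to $m=j,\dots,j+l-1$. By Step 2, the rest of the spectrum stays a fixed distance from $\tau$.

For $\phi\in\mathcal E$, Green's formula gives
\[
\langle(T-\tau)\phi,v\rangle=-\tau\int_\Gamma(\partial_\nu\phi-\sigma\phi)v.
\]
By \eqref{Lq}, $\|(T-\tau)\phi\|\le C\epsilon\|\phi\|$, where $\epsilon=|\Gamma|^{1-1/q}$. Note that $\epsilon^2=|\Gamma|^{n/(n-1)}$. It follows that $\phi^\perp=\phi-P\phi$ satisfies
\[
\|\phi^\perp\|^2+|\langle(T-\tau)\phi^\perp,\phi^\perp\rangle|\le C\epsilon^2\|\phi\|^2.
\]
Hence $P$ maps $\mathcal E$ isomorphically onto the range of $P$, and the Rayleigh quotients of $\phi$ and $P\phi$ differ by $O(\epsilon^2)$. If $\int_{\partial M}\phi^2=1$, then \eqref{small} shows that
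\[
\frac{\int_\Omega|\nabla\phi|^2}{\int_{\partial\Omega}\phi^2}=\frac{\sigma+O(\epsilon^2)}{1+b(\phi)}=\sigma(1-b(\phi))+O(\epsilon^2).
\]
The min-max principle on the range of $P$ finishes the proof.
\end{proof}

For a general compact set, the complement of a metric neighbourhood may be disconnected or have narrow passages. We instead remove a neighbourhood of least perimeter. This is a discrete version of the minimizing hull (see \cite{HI}). Discretizing ensures that the result has Lipschitz boundary.

\begin{lemma}\label{hull}
There are $\eta_0,\Lambda,C>0$, depending only on $M$, with the following property. If $K$ is compact and $\cH^{n-1}_\infty(K)<\eta<\eta_0$, then there is a $\Lambda$-admissible $\Omega$ with $\overline\Omega\cap K=\emptyset$ and $|\Gamma|\le C\eta$. It contains all interior points at distance more than $C\eta^{1/(n-1)}$ from $K$.
\end{lemma}

\begin{proof}
We may assume that $K\ne\emptyset$. Passing to an equivalent metric only changes constants, so we may also assume that the metric is a product near $\partial M$. Cover $K$ by finitely many open balls $B(y_i,r_i)$ with $\sum r_i^{n-1}\le C\eta$, and let $h=\min r_i/10$.

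\textbf{Step 1: A graph.} Let $V$ be a maximal $h$-separated subset of $M$. Join $v,w\in V$ by an edge, written $v\sim w$, if $0<d(v,w)<5h$. This graph is connected and has degree at most $C$. For disjoint $T,T'\subset V$, let $e(T,T')$ be the number of edges between them, and put $e(T)=e(T,V\setminus T)$.

Let $B_v$ be the set of interior points at distance less than $\varrho_v$ from $v$, where $\varrho_v\in(3h,4h)$. By Sard's theorem we can choose the radii so that the bounding spheres and $\partial M$ are in general position. Then every union $U(T)=\bigcup_{v\in T}B_v$ has Lipschitz boundary.

In a uniformly bi-Lipschitz chart, $B_v$ is a Euclidean ball, possibly cut by a half-space which retains at least half of it. Also $|B_v\cap B_w|\ge ch^n$ if $v\sim w$. Let $f\ge0$ have mean $f_v$ on $B_v$. The trace and Poincar\'e inequalities on these convex sets give
\begin{equation}\label{local}
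\begin{gathered}
\int_{\partial B_v}f\le C\int_{B_v}|\nabla f|+Ch^{n-1}f_v,\\
h^{n-1}|f_v-f_w|\le C\int_{B_v\cup B_w}|\nabla f|\qquad(v\sim w).
\end{gathered}
\end{equation}

A point of $\partial U(T)\setminus\partial M$ is at distance less than $h$ from some $w\in V$, and necessarily $w\notin T$. Therefore
\begin{equation}\label{bdry}
\partial U(T)\setminus\partial M\subset\bigcup\{\partial B_v: v\in T\text{ has a neighbour outside }T\}.
\end{equation}
This set has area at most $Ch^{n-1}e(T)$. The relative isoperimetric inequality for $U(T)$ now gives
\begin{equation}\label{iso}
(\#T)^{\frac{n-1}n}\le Ce(T)\qquad\text{whenever }h^n\#T\le c.
\end{equation}

\textbf{Step 2: Minimization.} Let $S_0=\{v\in V:d(v,K)\le5h\}$. Choose $S\supset S_0$ minimizing $h^{n-1}e(S)+h^n\#S$. The set $V\cap B(y_i,2r_i)$ has at most $C(r_i/h)^n$ elements and at most $C(r_i/h)^{n-1}$ outgoing edges. The union of these sets contains $S_0$, so
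\begin{equation}\label{competitor}
h^{n-1}e(S)+h^n\#S\le C\eta.
\end{equation}
Put $W=V\setminus S$ and $\Omega=U(W)$. Then $\overline\Omega\cap K=\emptyset$, and $|\Gamma|\le C\eta$ by \eqref{bdry}. Every interior point outside $\Omega$ is within $h$ of $S$. Hence $|M\setminus\Omega|\le C\eta\le|M|/2$.

\textbf{Step 3: The trace inequality.} For $T\subset W$, comparison of $S$ with $S\cup T$ gives
\[
e(S,T)\le e(T,W\setminus T)+h\,\#T.
\]
Let $0\le f\in W^{1,1}(\Omega)$. Take $T=\{v\in W:f_v>t\}$ and integrate over $t>0$ to obtain
\[
\sum_{v\in W}e(S,\{v\})f_v\le\sum_{v,w\in W,\ v\sim w}|f_v-f_w|+h\sum_{v\in W}f_v.
\]
Multiply by $h^{n-1}$ and use \eqref{local}, \eqref{bdry} and the bounded overlap of the balls. The result is $\int_\Gamma f\le C\int_\Omega(|\nabla f|+f)$, which proves admissibility.

\textbf{Step 4: Localization.} Let $v\in S$ have graph distance $N$ from $S_0$. Let $T_t$ be the set of points of $S$ at graph distance at most $t$ from $v$. For integers $0\le t<N$, comparison of $S$ with $S\setminus T_t$ gives $e(T_t,W)\le e(T_t,S\setminus T_t)$. By \eqref{iso},
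\[
(\#T_t)^{\frac{n-1}n}\le Ce(T_t,S\setminus T_t)\le C(\#T_{t+1}-\#T_t).
\]
Since $\#T_0=1$, this implies $\#S\ge cN^n$. On the other hand, \eqref{iso} and \eqref{competitor} give $h^n\#S\le C\eta^{n/(n-1)}$. Hence $d(v,K)\le5h(N+1)\le C\eta^{1/(n-1)}$.
\end{proof}

The next lemma gives the converse. It assumes no trace inequality.

\begin{lemma}\label{converse}
Let $x$ be an interior point of $M$. With at most one exceptional $x$, there are a closed ball $B$ centred at $x$ and constants $J,C$ such that
\[
\cH^{n-1}_\infty(K\cap B)\le C\Big(|M\setminus\Omega|+\sum_{j\le J}|\sigma_j(\Omega)-\sigma_j(M)|\Big)
\]
for every compact $K$ and every Lipschitz domain $\Omega$ with $\overline\Omega\subset M\setminus K$.
\end{lemma}

\begin{proof}
Let $\phi_0,\phi_1,\dots$ be eigenfunctions of $M$ forming an orthonormal basis of $L^2(\partial M)$. If $\phi_j(x)=0$ for all $j\ge1$, then the Poisson kernel at $x$ is the constant $1/|\partial M|$. Suppose this happened at two points. The difference of their Dirichlet Green functions would have zero Cauchy data on $\partial M$. By unique continuation it would vanish away from the poles, which is absurd.

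Outside this possible exception, choose $J\ge1$ and a small interior ball $B'=B(x,2r)$ on which $|\phi_J|\ge c>0$. Let $B=\overline{B(x,r)}$. Choose $Y$ with $|Y|\le1$ and $Y=0$ on $B'$. The left side of the desired inequality is bounded, so we may assume that the quantity in parentheses is small.

Put $v=|M\setminus\Omega|$ and $\alpha=\min\{1,|\Gamma\cap B'|\}$. Let $\mu$ be the multiple of the area measure on $\Gamma\cap B'$ which has mass $\alpha$. For $\phi$ in the span of $\phi_0,\dots,\phi_J$,
\[
\int_{\partial\Omega}\phi^2\ge\int_\Omega\dv(\phi^2Y)+\int\phi^2d\mu\ge(1-Cv)\Big(\int_{\partial M}\phi^2+\int\phi^2d\mu\Big).
\]
Consider the matrices $S=\operatorname{diag}(\sigma_j(M))_{j\le J}$ and $N=(\int\phi_i\phi_j\,d\mu)_{i,j\le J}$. Since $0\le N\le CI$, we have $(I+N)^{-1}\le I-cN$. The min-max principle gives
\[
(1-Cv)\sum_{j\le J}\sigma_j(\Omega)\le\tr\big(S(I+N)^{-1}\big)\le\tr S-c\tr(SN)\le\tr S-c\alpha.
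\]
Thus $\alpha\le C(v+\sum_{j\le J}|\sigma_j(\Omega)-\sigma_j(M)|)$. In particular $\alpha<1$, so $\alpha=|\Gamma\cap B'|$.

We now use Gustin's boxing inequality \cite{Gus} in its functional form: if $w\in BV(\R^n)$ has compact support and $w\ge1$ near a compact set $K'$, then $\cH^{n-1}_\infty(K')\le C(n)|Dw|(\R^n)$. Apply it in a chart to $w=\zeta\chi_{M\setminus\Omega}$, where $\zeta\in C_c^\infty(B')$ equals $1$ near $B$. This gives $\cH^{n-1}_\infty(K\cap B)\le C(\alpha+v)$.
\end{proof}

In particular, suppose that $K\subset B$ has content comparable to $\eta$. Any surgery which removes $K$ and loses volume $o(\eta)$ must move one of $\sigma_1,\dots,\sigma_J$ by at least $c\eta$.

\begin{proof}[Proof of Theorem \ref{main}]
Part (b) follows from Lemma \ref{hull}, Lemma \ref{expansion} and \eqref{small}. The set $\Omega$ is connected because $\sigma_1(\Omega)$ is close to $\sigma_1(M)>0$.

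Suppose that $\cH^{n-1}(K\setminus\partial M)=0$. Let $M_\epsilon$ be the set of points at distance at least $\epsilon$ from $\partial M$. For small $\epsilon$ it is diffeomorphic to $M$ by maps whose bi-Lipschitz constants tend to $1$. So its volume, boundary area and eigenvalues tend to those of $M$. Apply (b) to the null set $K\cap M_\epsilon$ in $M_\epsilon$ and take a diagonal sequence. This shows that $K$ is removable, with convergence of the boundary areas.

Conversely, let $K$ be removable. Lemma \ref{converse} gives $\cH^{n-1}(K\cap B)=0$ for each of its balls $B$. Countably many of them cover the interior of $M$, up to one point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tubes}]
Let $r$ be the distance to $\Sigma$, and choose $Y$ tangent to $\Sigma$. The smooth function $Y(r^2)$ vanishes to second order on $\Sigma$. Hence $Yr=O(r)$, and $\nabla(Yr)$ is bounded near $\Sigma$. With a fixed cut-off $\zeta\ge0$ equal to $1$ near $\Sigma$, put
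\[
X=\zeta\,\big(\nabla r-(Yr)Y\big).
\]
This field is bounded and tangent to $\partial M$. Since $\Delta r=(d-1)/r+O(1)$, we have $\dv X\ge-C$. For small $\delta$, $\langle X,\nabla r\rangle\ge1/2$ on $\Gamma$. The divergence theorem for $|f|X$ shows that $\Omega_\delta$ is $\Lambda$-admissible with $\Lambda$ independent of $\delta$.

Moreover $|\Gamma|=O(\delta^{d-1})$ and $|\partial M\setminus\partial\Omega_\delta|=O(\delta^d)$. In Fermi coordinates, a normalized eigenfunction satisfies
\[
b(\phi)=|\Sp^{d-1}|\,\delta^{d-1}\int_\Sigma\phi^2+O(\delta^d).
\]
Since $(d-1)\frac n{n-1}\le d$, Lemma \ref{expansion} gives the result.
\end{proof}

\section{Sharp results on shape optimization for Steklov eigenvalues in $\R^n$}\label{shape}

We begin by producing domains of any topological type which behave like a ball carrying extra mass in its interior. For $0\le\beta\in C_c(\B)$, let $0=\lambda_0(\beta)<\lambda_1(\beta)\le\cdots$ be the min-max values on $H^1(\B)$ of
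\[
\frac{\int_\B|\nabla u|^2}{\int_{\partial\B}u^2+\int_\B\beta u^2}.
\]
The perforation in Step 1 below is due to Girouard, Henrot and Lagac\'e \cite{GHL}; see also \cite{GKL}. We include a proof of the inequality that we need.

\begin{lemma}\label{perforate}
Let $D\subset\R^n$ be a bounded smooth domain. There are smooth domains $\Omega_i\subset\B$ diffeomorphic to $D$ such that
\[
|\Omega_i|\to|\B|,\qquad|\partial\Omega_i|\to|\Sp^{n-1}|+\int_\B\beta,\qquad\liminf\sigma_j(\Omega_i)\ge\lambda_j(\beta)\ \text{ for all }j.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: Holes.} Tile $\R^n$ by cubes $Q$ of side $\epsilon$ and centre $x_Q$. Whenever $\beta(x_Q)>0$, remove from $\B$ the closed ball $B_Q$ centred at $x_Q$ with $|\partial B_Q|=\beta(x_Q)\epsilon^n$. Its radius is $r_Q=O(\epsilon^{n/(n-1)})$. The volume and boundary area of the resulting domain $\Omega^\epsilon$ have the stated limits.

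By scaling, each $u\in H^1(\Omega^\epsilon)$ extends to $\B$ with $\int_{B_Q}|\nabla u|^2\le C\int_{2B_Q\setminus B_Q}|\nabla u|^2$. Let $u_Q$ be its mean on $Q$. The trace inequality on $B_Q$, H\"older's inequality and the Sobolev--Poincar\'e inequality on $Q$ give
\[
\int_{\partial B_Q}(u-u_Q)^2\le Cr_Q\int_{B_Q}|\nabla u|^2+\frac C{r_Q}\int_{B_Q}(u-u_Q)^2\le Cr_Q\int_Q|\nabla u|^2.
\]
Therefore, if $u_\epsilon\rightharpoonup u$ and $v_\epsilon\rightharpoonup v$ in $H^1(\B)$, then
\[
\int_{\partial\Omega^\epsilon}u_\epsilon v_\epsilon\to\int_{\partial\B}uv+\int_\B\beta uv.
\]
Extensions of normalized eigenfunctions with bounded eigenvalues are bounded in $H^1(\B)$. As in Step 2 of Lemma \ref{expansion}, we conclude that $\liminf\sigma_j(\Omega^\epsilon)\ge\lambda_j(\beta)$.

\textbf{Step 2: Surgery.} Fix $\epsilon$. The domain $\Omega^\epsilon$ is a ball with finitely many round holes. Join the holes to $\partial\B$ by a standard unknotted system of disjoint arcs meeting the boundary orthogonally, and remove their $\delta$-tubes. By the proof of Theorem \ref{tubes}, these subdomains of $\Omega^\epsilon$ are uniformly admissible. Round off their edges at a much smaller scale. The angles are close to $\pi/2$, so this is a uniformly bi-Lipschitz change and preserves uniform admissibility. We obtain smooth domains diffeomorphic to a ball. By Lemma \ref{expansion}, their volume, boundary area and eigenvalues tend to those of $\Omega^\epsilon$.

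Fix one of these domains. To change its topology, make a dent in the half-space $\R^n_+$, place a copy of $D$ in the dent, and attach it by a solid tube. This gives a smooth domain $H\subset\R^n_+$ with $\R^n_+\setminus H$ bounded. For $f$ of bounded support,
\[
\int_{\partial H}|f|\le C\int_H|\nabla f|.
\]
Indeed, integration along vertical lines controls the flat part of $\partial H$ outside a large disc. The trace and Poincar\'e inequalities on a larger bounded part of $H$ then control the rest.

This inequality is scale invariant. So replacing $\R^n_+$ by $\delta H$ in a boundary chart gives uniformly admissible subdomains, diffeomorphic to $D$, with $|\Gamma|\to0$. Lemma \ref{expansion} and a diagonal argument complete the proof.
\end{proof}

Next we construct the optimal interior mass. Put $k=n-1$, $r=|x|$ and $\omega=x/r$, and let $\B_a$ be the ball of radius $a$. A prime denotes $d/dr$, and a dot denotes $d/dt$, where $t=\log r$. We consider maps into $\R^{n+1}$ of the form
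\begin{equation}\label{form}
U=(f(r)\omega,\ g(r)),\qquad f=\rho\sin\varphi,\quad g=\rho\cos\varphi.
\end{equation}

\begin{lemma}\label{profile}
For each $\sigma\in(0,1)$ there are $a\in(0,1)$ and a map $U\in H^1(\B)\cap C^1(\overline\B\setminus\{0\})$ of the form \eqref{form} such that $\rho=1$ for $r\le a$ and
\begin{equation}\label{pde}
-\Delta U=WU\ \text{ in }\B,\qquad\partial_rU=\sigma U\ \text{ on }\partial\B,\qquad W=|\nabla U|^2\chi_{\B_a}.
\end{equation}
It has the following properties.
\begin{enumerate}
\item[(i)] $f>0$, $f/r$ is nonincreasing, and $\rho^2$ is nondecreasing and convex in $r$.
\item[(ii)] $0\le\dot\varphi\le\sin\varphi$, and $\sin\varphi\ge\sigma$ at $r=1$.
\item[(iii)] If $n\ge7$, then $\varphi\equiv\pi/2$. If $n\le6$, then $\varphi$ increases strictly from $0$ to a value in $(\pi/2,\pi)$.
\end{enumerate}
\end{lemma}

We define $E_n(\sigma)=\int_{\B_a}|\nabla U|^2$. Theorem \ref{sharp} shows that this does not depend on the choice of $U$. Testing \eqref{pde} with $U$ gives
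\begin{equation}\label{energy}
\int_\B|\nabla U|^2=E_n(\sigma)+\sigma\rho(1)^2|\Sp^{n-1}|.
\end{equation}

\begin{proof}
For $n\ge7$ take $g=0$ and
\[
f=1\ \ (r\le a),\qquad f=\frac kn\,\frac ra+\frac1n\Big(\frac ar\Big)^k\ \ (r\ge a),\qquad a^n=\frac{k(1-\sigma)}{k+\sigma}.
\]
The assertions follow by direct computation. Here $W=k/r^2$ on $\B_a$, which gives \eqref{En}.

Now let $3\le n\le6$. Put $p=\dot\rho/\rho$ and $L=\dot\varphi^2+k\sin^2\varphi$. With $p=0$ for $r\le a$, the equation in \eqref{pde} becomes
\begin{align}
\ddot\varphi+(k-1+2p)\dot\varphi&=k\sin\varphi\cos\varphi,\label{ode1}\\
\dot p&=L-p^2-(k-1)p\qquad(r>a).\label{ode2}
\end{align}
The boundary condition says that $\dot\varphi=0$ and $p=\sigma$ at $r=1$.

\textbf{Step 1: The harmonic map.} Let $\psi$ be the solution of \eqref{ode1} with $p=0$ which leaves the saddle point $(0,0)$, with $\psi\sim\dot\psi\sim e^t$ as $t\to-\infty$. This is the profile studied by J\"ager and Kaul \cite{JK}.

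Consider any solution $\varphi$ of \eqref{ode1} with $p\ge0$ which agrees with $\psi$ near $-\infty$. The quantity $H=k\sin^2\varphi-\dot\varphi^2$ satisfies $\dot H=2(k-1+2p)\dot\varphi^2$. It is therefore positive and nondecreasing, and $0<\varphi<\pi$. As long as $\dot\varphi\ge0$, the ratio $q=\dot\varphi/\sin\varphi<\sqrt k$ satisfies
\[
\dot q=(k-q^2)\cos\varphi-(k-1+2p)q\le(1-q)(k+q).
\]
If $q(t_1)>1$, then $q\ge q(t_1)$ for all $t<t_1$, contradicting $q(-\infty)=1$. Hence
\begin{equation}\label{q}
0\le\dot\varphi\le\sin\varphi\quad\text{up to the first zero of }\dot\varphi.
\end{equation}

By the monotonicity of $H$, $(\psi,\dot\psi)$ tends to $(\pi/2,0)$ as $t\to\infty$. This equilibrium is a focus, since $(k-1)^2<4k$. Thus $\dot\psi$ has a first zero $t_*$, and $\psi(t_*)>\pi/2$.

\textbf{Step 2: Shooting.} For $\alpha\le t_*$, set $(f,g)=(\sin\psi,\cos\psi)$ for $t\le\alpha$. Continue in a $C^1$ manner by the harmonic profiles
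\[
f=c_1e^t+c_2e^{-kt},\qquad g=c_3+c_4e^{-(k-1)t}\qquad(t\ge\alpha).
\]
By \eqref{q}, $|\dot f|<f$ for $t\le\alpha$. So $c_1,c_2>0$, and $f/r$ is positive and decreasing for all $t$. The number $(k-1)c_3=\dot g(\alpha)+(k-1)g(\alpha)$ is positive for very negative $\alpha$ and negative for $\alpha=t_*$. Let $t_0$ be its last zero before $t_*$.

For $\alpha\in(t_0,t_*]$, the function $\cot\varphi=g/f$ tends to $0$ from below as $t\to\infty$. Hence $\dot\varphi$ has a first zero $T=T(\alpha)\ge\alpha$. There $\ddot\varphi\le0$, so $\cos\varphi\le0$ by \eqref{ode1}. Equality is excluded by uniqueness for \eqref{ode1}. Thus $g(T)<0$, the zero is simple, and $T$ depends continuously on $\alpha$.

For $\alpha=t_*$ we have $T=t_*$ and $p(T)=0$. As $\alpha\downarrow t_0$, we have $c_3\to0$, while $c_1$ and $c_4$ have positive limits. Since $g(T)<0$, it follows that $T\to\infty$, and so $p(T)=\dot f(T)/f(T)\to1$. We can therefore choose $\alpha\in(t_0,t_*)$ with $p(T)=\sigma$. Translating $t$ by $T$, we obtain \eqref{pde} and (iii), with $a=e^{\alpha-T}$.

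\textbf{Step 3: The remaining inequalities.} For $r>a$ put $N=H-p^2-(k-1)p$. Equations \eqref{ode1} and \eqref{ode2} give
\[
\dot p=N+2\dot\varphi^2,\qquad\dot N=-(k-1+2p)N.
\]
Since $N=H>0$ at $r=a$, we get $N>0$, $\dot p>0$ and $p>0$ for $r>a$. In particular \eqref{q} applies. At $r=1$, the inequality $N>0$ gives $k\sin^2\varphi>\sigma^2+(k-1)\sigma\ge k\sigma^2$. This proves (ii).

We claim that $\sin^2\varphi\ge1/2$ for $a\le r\le1$. At the point where $\varphi=\pi/2$, \eqref{q} gives $H\ge k-1$. So $k\sin^2\varphi\ge H\ge k-1$ wherever $\varphi\ge\pi/2$. If $\varphi<\pi/2$ at $r=a$, then $c_3<0$ gives, at that point,
\[
\cos^2\varphi\le(k-1)\cos\varphi<\dot\varphi\sin\varphi\le\sin^2\varphi.
\]
Since $\varphi$ is increasing, the claim follows. Finally, for $r>a$,
\[
\frac{r^2(\rho^2)''}{2\rho^2}=\dot p+2p^2-p=L+p^2-kp.
\]
The middle expression is positive if $p\ge1/2$. By the claim, the last is nonnegative if $p\le1/2$. So $\rho^2$ is convex.
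\end{proof}

\begin{lemma}\label{index}
If $\beta\in C_c(\B_a)$ and $0\le\sigma\beta<W$ on $\B_a$, then $\lambda_1(\beta)>\sigma$.
\end{lemma}

\begin{proof}
We first show that
\[
\cQ(v)=\int_\B(|\nabla v|^2-Wv^2)-\sigma\int_{\partial\B}v^2
\]
is nonnegative on a subspace of codimension one. By Hardy's inequality $\cQ$ is continuous on $H^1(\B)$, so we may compute with functions vanishing near the origin. Write $v=\bar v(r)+w$, where $w$ has mean zero on every sphere. Then $\cQ(v)=\cQ(\bar v)+\cQ(w)$. The first nonzero eigenvalue of $\Sp^{n-1}$ is $k$, so the equation and boundary condition for $f>0$ give
\[
\cQ(w)\ge\int_\B f^2|\partial_r(w/f)|^2\ge0.
\]
If $n\ge7$, then $k\le(n-2)^2/4$, and Hardy's inequality gives $\cQ(\bar v)\ge0$ whenever $\bar v(1)=0$. If $n\le6$, then $g$ has exactly one zero $r_0$. For $\bar v$ vanishing near $r_0$ we have $\cQ(\bar v)=\int_\B g^2|(\bar v/g)'|^2$. By density, $\cQ(\bar v)\ge0$ whenever $\bar v(r_0)=0$.

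Suppose that $\lambda_1(\beta)\le\sigma$, with eigenfunction $v_1$. Some nonzero $v$ in the span of $1$ and $v_1$ satisfies $\cQ(v)\ge0$. On the other hand,
\[
\cQ(v)+\int_{\B_a}(W-\sigma\beta)v^2\le0,
\]
with equality only if $v$ is a multiple of $v_1$. Hence $v_1$ vanishes on $\B_a$. It is then harmonic in $\B$ and so vanishes identically, a contradiction.
\end{proof}

Our upper bound uses radial trial maps, following Weinberger \cite{Wb} and Brock \cite{Bro}. The exponential continuation outside the ball comes from Freitas and Laugesen \cite{FL}. Conformal balancing is due to Hersch \cite{He}, and inequality \eqref{conformal} is a weighted form of a result of El Soufi \cite{ES}. The trial map $x/|x|$, and Hardy's inequality for $n\ge7$, are used in \cite{Vin}. The main new feature here is that $U$ leaves the unit sphere at $r=a$, which accounts for the area of the outer boundary.

\begin{proof}[Proof of Theorem \ref{sharp}]
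Fix $\sigma$, let $U$ be given by Lemma \ref{profile}, and put $\rho_1=\rho(1)$. Let $\Omega$ satisfy $|\Omega|=|\B|$ and $\sigma_1(\Omega)\ge\sigma$.

\textbf{Step 1: A family of trial maps.} Write $z=\cos\varphi$, and let $b_0\le0$ be the value of $z$ at $r=1$. For $b_0\le b<1$ define $\varphi_b$ by
\[
\cos\varphi_b=\frac{z-b}{1-bz},\qquad\sin\varphi_b=\kappa\sin\varphi,\qquad\kappa=\frac{\sqrt{1-b^2}}{1-bz}.
\]
Then $\dot\varphi_b=\kappa\dot\varphi$. Put $f_b=\rho\sin\varphi_b$ and $U_b=(f_b\omega,\rho\cos\varphi_b)$. We claim that
\begin{equation}\label{conformal}
\int_\B|\nabla U_b|^2\le\int_\B|\nabla U|^2.
\end{equation}
Let $m=r^{k-1}\rho^2$ and $L=\dot\varphi^2+k\sin^2\varphi$. The right side minus the left side equals $|\Sp^{n-1}|\int_{-\infty}^0m(1-\kappa^2)L\,dt$. With $\xi=b/(1-bz)$ we have
\[
1-\kappa^2=(1-z^2)\xi^2-2z\xi,\qquad\dot\xi=\xi^2\dot z.
\]
Equation \eqref{ode1}, which also holds for $n\ge7$, gives $\frac d{dt}(m\dot z)=-mLz$. Since $m\dot z$ vanishes at both ends, $\int mLz\xi\,dt=\int m\xi^2\dot z^2\,dt$. Therefore
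\[
\int m(1-\kappa^2)L\,dt=\int m\,\xi^2\sin^2\varphi\,(k\sin^2\varphi-\dot\varphi^2)\,dt\ge0,
\]
which proves \eqref{conformal}.

For $r\le1$ put
\[
F_b(r)=\max\{f_b(r),\,rf_b(1)\},\qquad V_b=(F_b\,\omega,\ \rho\cos\varphi_b).
\]
The energies of $F_b\omega$ and $\min\{f_b,rf_b(1)\}\omega$ add up to those of $f_b\omega$ and $f_b(1)x$. All four maps have the same boundary values, and the last is harmonic. By Dirichlet's principle and \eqref{conformal},
\begin{equation}\label{Venergy}
\int_\B|\nabla V_b|^2\le\int_\B|\nabla U|^2.
\end{equation}

If $b\ge0$, then $\kappa$ and $f/r$ are nonincreasing, so $F_b=f_b$. If $b_0\le b<0$, then at $r=1$ we have $\pi/2\le\varphi_b\le\varphi$, and so $\sin\varphi_b\ge\sigma$. Consequently
\begin{equation}\label{slope}
F_b'=f_b(1)\ge\sigma\rho_1\qquad\text{wherever }F_b>f_b.
\end{equation}
For $r>1$ set $V_b(r\omega)=e^{\sigma(r-1)}V_b(\omega)$ and $\rho=e^{\sigma(r-1)}\rho_1$. Then $V_b\in H^1_{\rm loc}(\R^n)$ and $|V_b|\ge\rho\ge1$. The function $\rho^2$ is $C^1$ and convex on $[0,\infty)$, so $(\rho^2-1)/r$ is nondecreasing.

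\textbf{Step 2: Balancing.} Choose $R$ with $\overline\Omega\subset\B_R$, and consider the continuous map
\[
G(y,b)=\int_{\partial\Omega}V_b(x-y)\,dA(x)\in\R^n\times\R.
\]
For $|y|=R$, its $\R^n$ component has negative inner product with $y$. Its last component is nonnegative for $b=b_0$. As $b\uparrow1$, this component decreases to $-\int_{\partial\Omega}\rho(|x-y|)\,dA$. By Dini's theorem there is $b_1\in(0,1)$ at which it is negative for all $|y|\le R$.

Thus $G$ points weakly inward along the boundary of $\overline\B_R\times[b_0,b_1]$. By Brouwer's theorem it has a zero. After translating $\Omega$, some $V=V_b$ has mean zero on $\partial\Omega$. Write $F=F_b$. Using the components of $V$ as trial functions, we obtain
\[
\sigma\int_{\partial\Omega}\rho^2\le\sigma\int_{\partial\Omega}|V|^2\le\int_\Omega|\nabla V|^2.
\]
Also $\int_{\partial\Omega}(\rho^2-1)\ge\int_\Omega\dv((\rho^2-1)\omega)$. Hence
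\begin{equation}\label{toh}
\sigma|\partial\Omega|\le\int_\Omega h,
\end{equation}
where $h$ is the radial function
\[
h=|\nabla V|^2-\sigma\dv((\rho^2-1)\omega)=|\partial_rV|^2-2\sigma\rho\rho'+k\frac{F^2}{r^2}-\sigma k\frac{\rho^2-1}r.
\]

\textbf{Step 3: Comparison with the ball.} Put
\[
\ell=-\sigma^2\rho_1^2+kF(1)^2-\sigma k(\rho_1^2-1).
\]
We show that $h\ge\ell$ almost everywhere in $\B$, and that $h<\ell$ for $r>1$.

For $r<1$ we have $F/r\ge F(1)$ and $(\rho^2-1)/r\le\rho_1^2-1$. It remains to check that
\[
|\partial_rV|^2-2\sigma\rho\rho'\ge-\sigma^2\rho_1^2.
\]
Almost everywhere on $\{F=f_b\}$ we have $|\partial_rV|^2\ge\rho'^2$, so the left side is at least $-\sigma^2\rho^2\ge-\sigma^2\rho_1^2$. On $\{F>f_b\}$ we have $|\partial_rV|^2\ge\sigma^2\rho_1^2$ by \eqref{slope}, and $\rho\rho'\le\sigma\rho_1^2$ by the convexity of $\rho^2$. The inequality holds in both cases.

For $r>1$, with $\theta=F(1)^2/\rho_1^2\in[0,1]$, we have
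\[
h=h_\theta:=-\sigma^2\rho^2+\theta k\frac{\rho^2}{r^2}-\sigma k\frac{\rho^2-1}r,\qquad h_\theta(1)=\ell.
\]
The function $h_0$ is strictly decreasing. So is $h_1$, since $\rho'=\sigma\rho$ gives
\[
h_1'=-2\sigma^3\rho^2-\frac{\sigma k}{r^2}-\frac{k\rho^2}{r^3}\big(2\sigma^2r^2-3\sigma r+2\big)<0.
\]
Hence their convex combination $h_\theta$ is less than $\ell$ for $r>1$.

Since $|\Omega|=|\B|$, it follows that $\int_\Omega h\le\int_\B h$, strictly unless $\Omega=\B$. By \eqref{toh}, \eqref{Venergy} and \eqref{energy},
\[
\sigma|\partial\Omega|\le\int_\B|\nabla V|^2-\sigma(\rho_1^2-1)|\Sp^{n-1}|\le E_n(\sigma)+\sigma|\Sp^{n-1}|.
\]
The resulting bound is also strict for $\Omega=\B$, because $E_n(\sigma)>0$.

\textbf{Step 4: Sharpness.} Since $W>0$ on $\B_a$, we can choose $\beta$ as in Lemma \ref{index} with $\sigma\int\beta$ arbitrarily close to $\int W=E_n(\sigma)$. Take the domains of Lemma \ref{perforate} and rescale them to volume $|\B|$. They are diffeomorphic to $D$, they eventually have $\sigma_1>\sigma$, and their boundary areas tend to $|\Sp^{n-1}|+\int\beta$. This proves \eqref{diagram} in every diffeomorphism class.

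Formula \eqref{supremum} follows from \eqref{diagram} and Brock's theorem, the ball being covered by letting $\sigma\to1$. By the strict inequality in Step 3, only a ball could attain the supremum of $\bar\sigma_1$. This is excluded by \cite[Theorem 1.1]{FS}.
\end{proof}

We finish with the higher eigenvalues. We use the estimate of \cite{CEG}: every bounded smooth domain $\Omega\subset\R^n$ satisfies
\begin{equation}\label{ceg}
\sigma_j(\Omega)|\partial\Omega|\le C(n)|\Omega|^{\frac{n-2}n}j^{\frac2n}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{growth}]
\textbf{Step 1: The upper bound.} Rescale $\Omega$ so that $\sigma_j(\Omega)=A$, where $A=A(n)$ is a large constant to be chosen. For $z\in\mathbb Z^n$, let $Q_z$ be the open unit cube centred at $z$, and put
\[
\theta_z=|\Omega\cap Q_z|,\qquad p_z=|\partial\Omega\cap3Q_z|,\qquad v_z=|\Omega\cap5Q_z|.
\]
Call $z$ \emph{bad} if $v_z<Ap_z$. For bad $z$, a $1$-Lipschitz cut-off equal to $1$ on $3Q_z$ and to $0$ outside $5Q_z$ has Rayleigh quotient less than $A$. By \eqref{minmax}, each residue class modulo $5$ contains at most $j$ bad points. So there are at most $5^nj$ in all.

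Let $Z=\{z:\theta_z\ge1/2\}$. If $z\in Z$ has a neighbour outside $Z$, the relative isoperimetric inequality in $3Q_z$ gives $p_z\ge c$. For large $A$, such a point is bad. The isoperimetric inequality for the union of the closed cubes $\overline Q_z$, $z\in Z$, therefore gives $\#Z\le Cj^{n/(n-1)}$.

If $z\notin Z$ is not bad, the relative isoperimetric inequality in $Q_z$ gives $\theta_z\le Cp_z\le Cv_z/A$. Since $\sum v_z=5^n|\Omega|$, for large $A$ these cubes contain at most half the volume of $\Omega$. Thus
\[
|\Omega|\le2(\#Z+5^nj)\le Cj^{\frac n{n-1}}.
\]
Now \eqref{ceg} gives
\[
\bar\sigma_j(\Omega)^{n-1}=A^{n-1}|\partial\Omega|\le Cj^{\frac{n-2}{n-1}+\frac2n}=Cj^{(n-1)\gamma}.
\]

\textbf{Step 2: The lower bound.} For $j=1$ use Lemma \ref{perforate} with $\beta=0$. For $j\ge2$, let $i=\lfloor j/2\rfloor$ and $s=j^{\frac2n-\frac1{n-1}}$. Choose $\beta\in C_c(\B)$ with $0\le\beta\le s$ and $\int\beta\ge s|\B|/2$.

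The $i$-th Steklov and Neumann eigenvalues of $\B$ are at least $cj^{1/(n-1)}$ and $cj^{2/n}$, respectively. So on a subspace of $H^1(\B)$ of codimension at most $2i\le j$,
\[
\int_{\partial\B}u^2+\int_\B\beta u^2\le Cj^{-\frac1{n-1}}\int_\B|\nabla u|^2.
\]
Hence $\lambda_j(\beta)\ge cj^{1/(n-1)}$. Lemma \ref{perforate} now provides domains of any given diffeomorphism type with $\bar\sigma_j^{\,n-1}\ge cjs=cj^{(n-1)\gamma}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bri} J. Brisson, \emph{Tubular excision and Steklov eigenvalues}, arXiv:2107.13606.

\bibitem{Bro} F. Brock, \emph{An isoperimetric inequality for eigenvalues of the Stekloff problem}, Z. Angew. Math. Mech. 81 (2001), 69--71.

\bibitem{BFNT} D. Bucur, V. Ferone, C. Nitsch and C. Trombetti, \emph{Weinstock inequality in higher dimensions}, J. Differential Geom. 118 (2021), 1--21.

\bibitem{BGT} D. Bucur, A. Giacomini and P. Trebeschi, \emph{$L^\infty$ bounds of Steklov eigenfunctions and spectrum stability under domain variation}, J. Differential Equations 269 (2020).

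\bibitem{CN} V. Chiad\`o Piat and S. A. Nazarov, \emph{Steklov spectral problems in a set with a thin toroidal hole}, Partial Differ. Equ. Appl. Math. 1 (2020).

\bibitem{CEG} B. Colbois, A. El Soufi and A. Girouard, \emph{Isoperimetric control of the Steklov spectrum}, J. Funct. Anal. 261 (2011), 1384--1399.

\bibitem{ES} A. El Soufi, \emph{Applications harmoniques, immersions minimales et transformations conformes de la sph\`ere}, Compositio Math. 85 (1993), 281--298.

\bibitem{FS} A. Fraser and R. Schoen, \emph{Shape optimization for the Steklov problem in higher dimensions}, Adv. Math. 348 (2019), 146--162.

\bibitem{FL} P. Freitas and R. S. Laugesen, \emph{From Neumann to Steklov and beyond, via Robin: the Weinberger way}, Amer. J. Math. 143 (2021), 969--994.

\bibitem{GHL} A. Girouard, A. Henrot and J. Lagac\'e, \emph{From Steklov to Neumann via homogenisation}, Arch. Ration. Mech. Anal. 239 (2021), 981--1023.

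\bibitem{GKL} A. Girouard, M. Karpukhin and J. Lagac\'e, \emph{Continuity of eigenvalues and shape optimisation for Laplace and Steklov problems}, Geom. Funct. Anal. 31 (2021), 513--561.

\bibitem{GP} A. Girouard and I. Polterovich, \emph{Spectral geometry of the Steklov problem}, J. Spectr. Theory 7 (2017), 321--359.

\bibitem{Gus} W. Gustin, \emph{Boxing inequalities}, J. Math. Mech. 9 (1960), 229--239.

\bibitem{He} J. Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A 270 (1970), 1645--1648.

\bibitem{Hong} H. Hong, \emph{Higher dimensional surgery and Steklov eigenvalues}, arXiv:2007.06734.

\bibitem{HI} G. Huisken and T. Ilmanen, \emph{The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom. 59 (2001), 353--437.

\bibitem{JK} W. J\"ager and H. Kaul, \emph{Rotationally symmetric harmonic maps from a ball into a sphere and the regularity problem for weak solutions of elliptic systems}, J. Reine Angew. Math. 343 (1983), 146--161.

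\bibitem{Naz} S. A. Nazarov, \emph{Asymptotic expansions of eigenvalues of the Steklov problem in singularly perturbed domains}, St. Petersburg Math. J. 26 (2015).

\bibitem{Vin} D. Vinokurov, \emph{Geometric bounds for Steklov and weighted Neumann eigenvalues on Euclidean domains}, arXiv:2604.03418.

\bibitem{Wb} H. F. Weinberger, \emph{An isoperimetric inequality for the $N$-dimensional free membrane problem}, J. Rational Mech. Anal. 5 (1956), 633--636.

\bibitem{Wein} R. Weinstock, \emph{Inequalities for a classical eigenvalue problem}, J. Rational Mech. Anal. 3 (1954), 745--753.

\end{thebibliography}
\end{document}
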